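\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\Omega}

\begin{document}

\title[Enveloping algebras of Lie algebras of class at most five]
{The isomorphism problem for enveloping algebras of nilpotent Lie algebras of
class at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schneider and Usefi that, outside
characteristics $2$ and $3$, a nilpotent Lie algebra of dimension at most $6$
can be recovered from its universal enveloping algebra. The proof uses no
classification and no case analysis, and it assumes only the
Poincar\'e--Birkhoff--Witt theorem. It applies in every finite dimension,
provided that the nilpotency class is at most $5$.
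\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The isomorphism problem asks whether a Lie algebra $L$ can be recovered from
the associative algebra $U(L)$, its universal enveloping algebra. The purpose of
this note is to give a simple proof of the following result of Schneider and
Usefi~\cite[Theorem~1.1]{su}.

\begin{theorem}\label{main}
Let $\F$ be a field whose characteristic is neither $2$ nor $3$, and let $L$ be
a nilpotent Lie algebra over $\F$ with $\dim L\leq 6$. If $K$ is any Lie algebra
over $\F$ with $U(K)\cong U(L)$, then $K\cong L$.
\end{theorem}

The bound on the dimension will serve only to bound the class, and so the same
argument proves more. Write $\W(L)$ for the augmentation ideal of $U(L)$.

\begin{theorem}\label{class}
Let $\F$ be as above, let $1\leq c\leq 5$, and let $L$ be a finite-dimensional
nilpotent Lie algebra over $\F$ of class at most $c$. A Lie algebra $K$ over
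$\F$ is isomorphic to $L$ under either of the following conditions:
\begin{itemize}
\item[(i)] $U(K)\cong U(L)$;
\item[(ii)] $K$ is finite-dimensional and nilpotent of class at most $c$, and
$\W(K)/\W^{c+1}(K)\cong\W(L)/\W^{c+1}(L)$.
\end{itemize}
\end{theorem}

Both statements are deduced from Theorem~\ref{onto}. Part~(ii) answers, for
class at most $5$, the question that closes the introduction of~\cite{su}. In
each characteristic $p>0$ there are non-isomorphic nilpotent Lie algebras of
dimension $p+3$ and class $p+1$ with isomorphic enveloping algebras
(see~\cite[Example~6.1]{u}). Thus characteristics $2$ and $3$ must be excluded,
and Theorem~\ref{class} fails for $c=6$ in characteristic $5$.

Riley and Usefi~\cite{ru} showed that $U(L)$ determines the graded Lie algebra
of the lower central series of $L$, and they settled the problem for class $2$.
The proof of Theorem~\ref{main} in~\cite{su} applies this invariant to
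De~Graaf's computer-aided classification~\cite{dg}. That leaves two pairs of
algebras in dimension $5$ and six families in dimension $6$, which are separated
by individual calculations. In characteristic zero, Campos, Petersen,
Robert-Nicoud and Wierstra~\cite{cprw} later solved the problem for all
nilpotent Lie algebras, using Koszul duality and the deformation theory of
algebras over operads. For groups, Tuzzolo~\cite{t} has recently announced that
a finite $p$-group of exponent $p$ and class less than $p$ is determined by its
modular group algebra. Such groups correspond to nilpotent Lie algebras over
$\F_p$ of class less than $p$, whereas Theorem~\ref{main} allows arbitrary
fields of characteristic $p\geq5$, and also class $5$ when $p=5$. None of these
results is used below.

Our strategy is to look at the elements of $A=\W(L)/\W^{c+1}(L)$ that are skew
with respect to the antipode. They form a Lie algebra $A^-$, spanned by $L$ and
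by symmetrized products of three or five factors. Since $A^6=0$, these products
span an ideal of $A^-$, and so $L$ is a quotient of $A^-$ (Lemma~\ref{split}).
The antipode of $K$ is conjugate to that of $L$ under an automorphism of $A$
(Lemma~\ref{conj}), and this automorphism moves $K$ into $A^-$. The composite
$K\to A^-\to L$ is the required isomorphism.

Both lemmas rest on classical ideas. The first uses the fact that
symmetrization commutes with the adjoint action~\cite[Section~2.4]{dix}; the
resulting module splitting of $U(L)$ also underlies~\cite{cprw}. The second is
the familiar device of conjugating one involution to another by a square root of
their product, as in a dihedral group of twice odd order or in the conjugacy
theorem for Cartan involutions. The contribution of this note is the observation
that the two together suffice.

\section{Preliminaries}\label{prelim}

This section fixes notation and recalls some standard facts. Their proofs are
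included to keep the note self-contained. All algebras and homomorphisms are
over a field $\F$.

For a Lie algebra $L$ we write $L^1=L$ and $L^{i+1}=[L^i,L]$. The ideal $\W(L)$
is the kernel of the homomorphism $\varepsilon:U(L)\to\F$ that vanishes on $L$,
and $\W^i(L)$ is its $i$-th power. For an associative algebra $A$, the symbol
$A^i$ always denotes the associative power. An \emph{involution} of $A$ is a
linear anti-automorphism whose square is the identity. By the universal property
of $U(L)$, the map $x\mapsto -x$ on $L$ extends to an involution of $U(L)$,
called the \emph{antipode}:
\[
x_1x_2\cdots x_k\longmapsto(-1)^kx_k\cdots x_2x_1\qquad(x_1,\ldots,x_k\in L).
\]
It preserves every $\W^i(L)$.

Given an ordered basis of $L$, a \emph{PBW monomial} of \emph{length} $k$ is a
product of $k$ basis elements in non-decreasing order. The
Poincar\'e--Birkhoff--Witt theorem says that these monomials, including the
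empty one, form a basis of $U(L)$ over any field~\cite[Chapter~V]{j}. By
repeated use of
\begin{equation}\label{rewrite}
yx=xy+[y,x],
\end{equation}
any product of basis elements can be rewritten as the PBW monomial with the same
factors plus a linear combination of shorter non-empty PBW monomials.

The first assertion of the next lemma is the usual Gelfand--Kirillov growth
argument, and the second is~\cite[Lemma~2.1]{ru}.

\begin{lemma}\label{standard}
If $L$ is finite-dimensional and $U(K)\cong U(L)$, then $\dim K\leq\dim L$ and
$\W(K)\cong\W(L)$.
\end{lemma}

\begin{proof}
Let $\psi:U(K)\to U(L)$ be an isomorphism, let $d=\dim L$, and let
$x_1,\ldots,x_n\in K$ be linearly independent. Choose $r$ such that each
$\psi(x_i)$ involves only PBW monomials of length at most $r$. The PBW monomials
of length at most $m$ in the $x_i$ are then mapped into the span of those of
length at most $rm$ in $U(L)$. Hence $\binom{m+n}{n}\leq\binom{rm+d}{d}$ for all
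$m$, and so $n\leq d$.

Since $\varepsilon\psi$ vanishes on $[K,K]$, the two maps
$x\mapsto x\pm\varepsilon\psi(x)$ on $K$ extend to mutually inverse
automorphisms $\alpha_\pm$ of $U(K)$. The isomorphism $\psi\alpha_-$ sends $K$,
and hence $\W(K)$, into $\W(L)$. Both ideals have codimension $1$, so it maps
$\W(K)$ onto $\W(L)$.
\end{proof}

If $L$ is finite-dimensional and nilpotent, we always choose an ordered basis
that contains a basis of each $L^i$. A basis element in $L^i\setminus L^{i+1}$
is given \emph{weight} $i$, and the weight of a product of basis elements is the
sum of the weights of its factors. The following is a special case
of~\cite[Proposition~3.1]{r}.

\begin{lemma}\label{weight}
Let $L$ be finite-dimensional and nilpotent, and let $t\geq1$. Then $\W^t(L)$ is
spanned by the PBW monomials of weight at least $t$. In particular,
$L\cap\W^t(L)=L^t$.
\end{lemma}

\begin{proof}
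These monomials lie in $\W^t(L)$ because $L^i\subseteq\W^i(L)$. Conversely,
$\W^t(L)$ is spanned by products of at least $t$ basis elements. Rewriting such
a product by~\eqref{rewrite} never lowers the weight, because
$[L^i,L^j]\subseteq L^{i+j}$. The last assertion follows from the linear
independence of the PBW monomials.
\end{proof}

\section{Nilpotent Lie algebras with class at most 5}\label{five}

From now on the characteristic of $\F$ is neither $2$ nor $3$. We prove the
following theorem, and then derive the results of Section~\ref{intro} from it.

\begin{theorem}\label{onto}
Let $1\leq c\leq5$ and let $L$ be a finite-dimensional Lie algebra with
$L^{c+1}=0$. If $K$ is a Lie algebra such that
$\W(K)/\W^{c+1}(K)\cong\W(L)/\W^{c+1}(L)$, then $L$ is a homomorphic image of
$K$.
\end{theorem}

Set $A=\W(L)/\W^{c+1}(L)$. By Lemma~\ref{weight} we may regard $L$ as a Lie
subalgebra of $A$, and
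\[
A^6=0,\qquad A=L+A^2,\qquad L\cap A^2=L^2.
\]
The antipode induces an involution $\sigma$ of $A$, which acts as $-1$ on
$A/A^2$. The subspace $A^-=\{a\in A\mid\sigma(a)=-a\}$ is a Lie algebra under
the commutator, and it contains $L$.

\begin{lemma}\label{split}
The Lie algebra $A^-$ has an ideal $N\subseteq A^3$ such that $A^-=L\oplus N$ as
a vector space.
\end{lemma}

\begin{proof}
By Lemma~\ref{weight}, the PBW monomials of weights $1,\ldots,c$ form a basis
$\mathcal M$ of $A$, and products of larger weight vanish in $A$. For
$x,y,z\in L$, let $s(x,y,z)\in A$ be the average of the products of $x$, $y$ and
$z$ in all six orders. For $m=x_1\cdots x_k\in\mathcal M$ set
\[
\widetilde m=
\begin{cases}
s(x_1,x_2,x_3)&\text{if }k=3,\\
\frac12(x_1\cdots x_k+x_k\cdots x_1)&\text{if }k\neq3.
\end{cases}
\]
By~\eqref{rewrite}, $\widetilde m-m$ is a linear combination of shorter members
of $\mathcal M$, so the elements $\widetilde m$ also form a basis of $A$. As
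$\sigma(\widetilde m)=(-1)^k\widetilde m$, we obtain
\[
A^-=L\oplus V_3\oplus V_5,
\]
where $V_k\subseteq A^k$ is spanned by the $\widetilde m$ with $m$ of length $k$.

Set $N=V_3\oplus V_5\subseteq A^3$. Both $[N,N]$ and $[L,V_5]$ lie in $A^6=0$.
Since $s$ is symmetric and trilinear, $V_3$ is the span of all values of $s$.
For $w,x,y,z\in L$ the Leibniz rule gives
\[
[w,s(x,y,z)]=s([w,x],y,z)+s(x,[w,y],z)+s(x,y,[w,z]).
\]
Hence $[L,V_3]\subseteq V_3$, and $N$ is an ideal of $A^-$.
\end{proof}

\begin{lemma}\label{conj}
If $\tau$ is an involution of $A$ that acts as $-1$ on $A/A^2$, then $A$ has an
automorphism $\varphi$ such that $\sigma\varphi=\varphi\tau$.
\end{lemma}

\begin{proof}
We take a square root of the automorphism $u=\sigma\tau$. Since $u$ is the
identity on $A/A^2$, the linear map $\nu=u-1$ sends each $A^i$ into $A^{i+1}$.
Thus $\nu^5=0$, and $\nu^i(a)\nu^j(b)=0$ whenever $a,b\in A$ and $i+j\geq4$. As
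$4!$ is invertible in $\F$, we may define
\[
u_t=\sum_{k=0}^4\binom tk\nu^k\qquad(t\in\F).
\]
Each $u_t$ is unipotent, hence bijective, and $u_n=u^n$ for every integer $n$ by
the binomial series. We claim that
\begin{equation}\label{powers}
u_t(ab)=u_t(a)u_t(b)\qquad\text{and}\qquad\sigma u_t=u_{1-t}\tau
\end{equation}
for all $t\in\F$ and $a,b\in A$. Both identities hold for integer $t$, because
$u$ is an automorphism, $\sigma u=u^{-1}\sigma$ and $\sigma=u\tau$. In each
identity both sides are polynomials in $t$ of degree at most $4$, and they agree
at the five distinct elements $0,1,2,3,4$ of $\F$. This proves~\eqref{powers},
and so $\varphi=u_{1/2}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onto}]
Identify $\W(K)/\W^{c+1}(K)$ with $A$ by the given isomorphism. This yields a
Lie homomorphism $\iota:K\to A$ with $A=\iota(K)+A^2$. The antipode of $U(K)$
induces an involution $\tau$ of $A$ that acts as $-1$ on $\iota(K)$, and hence
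on $A/A^2$. With $\varphi$ as in Lemma~\ref{conj} we have
$\sigma\varphi\iota=\varphi\tau\iota=-\varphi\iota$. Therefore
\[
\varphi\iota(K)\subseteq A^-\qquad\text{and}\qquad A=\varphi\iota(K)+A^2.
\]
By Lemma~\ref{split}, the projection $\pi:A^-\to L$ with kernel $N$ is a Lie
homomorphism. Let $H$ be the image of the Lie homomorphism
$\pi\varphi\iota:K\to L$. Since $N\subseteq A^2$, we have $A=H+A^2$, and
intersecting with $L$ gives $L=H+L^2$. As $H$ is a subalgebra, it follows that
$L^i\subseteq H+L^{i+1}$ for all $i$. Since $L$ is nilpotent, $H=L$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{class}]
If $U(K)\cong U(L)$, then Lemma~\ref{standard} shows that $\dim K\leq\dim L$ and
that Theorem~\ref{onto} applies. The surjection $K\to L$ is therefore an
isomorphism, which proves Theorem~\ref{class}(i). Under condition~(ii),
Theorem~\ref{onto} gives surjections in both directions, and again $K\cong L$.

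Finally, let $L$ be nilpotent with $\dim L\leq6$. If $L$ is not abelian, then
$\dim L/L^2\geq2$, so in all cases $\dim L^2\leq4$. The lower central series
decreases strictly until it reaches zero, and hence $L^6=0$. Thus
Theorem~\ref{main} follows from Theorem~\ref{class}(i) with $c=5$.
\end{proof}

\end{document}
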